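# A short proof of Treviño's ergodicity theorem for flat surfaces of finite area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treviño proved that the translation flow on a flat surface of finite area, possibly of infinite genus, is ergodic if the Teichmüller orbit of the surface does not diverge modulo the Veech group. We give a one-page proof that uses only Fubini's theorem, inner regularity of area, and connectedness. We also give an example showing that the conclusion cannot be improved to unique ergodicity, contrary to a conjecture of Hooper and Treviño.

## 1. Statement and previous work

Let $(S,\alpha)$ be a flat (translation) surface, that is, a connected Riemann surface with a nonzero holomorphic 1-form. Removing the zeros of $\alpha$ leaves a connected surface $M$ with charts that differ locally by translations. We give $M$ its flat path metric and its area measure $\mu$. Nothing is assumed about its genus, ends or metric completion.

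The *translation flow* is given in charts by $\varphi_s(x,y)=(x+s,y)$. It preserves area where it is defined. Its maximal trajectories are the *horizontal leaves*.

An *affine automorphism* is a diffeomorphism $f$ of $M$ whose derivative $Df$ is constant in charts. The *Veech group* $\Gamma\subset SL(2,\mathbb R)$ consists of the matrices $\pm Df$ of determinant one. Allowing both signs only weakens the hypothesis below, so both usual conventions are covered. We do not assume that $\Gamma$ is discrete.

Put $g_t=\operatorname{diag}(e^{-t},e^{t})$. The Teichmüller orbit *does not leave every compact set* if there are times $t_n\to+\infty$ such that the points $g_{t_n}\Gamma$ lie in one compact subset of $SL(2,\mathbb R)/\Gamma$.

**Theorem 1** (Treviño [T, Theorem 1 of the arXiv version]). *Let $(S,\alpha)$ be a flat surface of finite area whose Teichmüller orbit does not leave every compact set of $SL(2,\mathbb R)/\Gamma$. Then almost every trajectory of the translation flow is defined for all time, and the flow is ergodic with respect to area.*

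In [T] it is a standing assumption that the leaves escaping in both directions form a null set. We do not need this assumption. As in [HT, Theorem 1], the existence of the flow is part of the conclusion.

### Known proofs

Treviño's proof builds on Forni's work [F]. It projects an invariant function onto the square-integrable meromorphic functions of each deformed surface and differentiates the norm of the projection in $t$. It then uses normal families, Sobolev embedding, the exclusion of cylinders, and a reduction from non-divergent to recurrent orbits.

Hooper and Treviño [HT] record the theorem as their Corollary 20 and extend it to spaces of finite covers. Work of Rafi and Randecker on unique ergodicity in finite area is mentioned in [MT]; I have not seen a written account of it.

For compact surfaces there is Masur's geometric argument [M], of which Cheung and Eskin give a short version [CE, §§2–3]. It uses the ergodic theorem to select generic points and follows them along a subsequence of times. It then compares their ergodic averages through a finite network of rectangles. In that setting it yields unique ergodicity.

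### What is new

The main contribution is the proof in Section 2. The plan of combining thin rectangles with connectedness is Masur's. We replace the analysis in [T], and the ergodic averages in [M, CE], by one observation: *an invariant set nearly fills or nearly misses every thin rectangle, with an error independent of the rectangle's width.* Its proof is an approximation by compact sets, in the spirit of the classical Lusin and density-point arguments for ergodicity.

The resulting proof uses no ergodic theorem, recurrence theorem, function space or complex analysis, and no result about flat surfaces. The separate integrability criteria of [T] are neither used nor reproved.

We also show that the conclusion is sharp. Treviño leaves open whether unique ergodicity holds under the hypotheses of Theorem 1. The introduction of [HT] conjectures that it does, citing special cases from [H] and [T2]. The following counterexample is new as far as I know.

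**Theorem 2.** *There is a flat surface of finite area whose Teichmüller orbit is periodic in $SL(2,\mathbb R)/\Gamma$ and whose translation flow preserves a probability measure singular to area.*

The proof of Theorem 1 does not depend on this example.

## 2. Proof of Theorem 1

Let $E\subset M$ be a Borel set that is a union of horizontal leaves. For ergodicity we must show that $E$ or its complement is null. This also covers sets $E'$ that are invariant only up to null sets. Indeed, by Fubini's theorem such a set agrees almost everywhere with the Borel union of leaves
$$\{p:\varphi_s(p)\in E'\text{ for almost every $s$ for which $\varphi_s(p)$ is defined}\}.$$

A *rectangle* is a subset of $M$ that a translation chart identifies with a product $I\times J$ of bounded open intervals. Its *width* is $|I|$ and its *height* is $|J|$.

**Lemma.** *For every $\varepsilon>0$ there is $\delta>0$ such that every rectangle $R$ of height less than $\delta$ satisfies*
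$$\min\{\mu(R\cap E),\ \mu(R\setminus E)\}<\varepsilon .$$

*Proof.* Since $\mu$ is finite, there are compact sets $K\subset E$ and $L\subset M\setminus E$ such that $Z=M\setminus(K\cup L)$ has area less than $\varepsilon$. As $K$ and $L$ are disjoint and compact, there is $\delta>0$ such that no segment shorter than $\delta$ meets both.

Let $R=I\times J$ with $|J|<\delta$. Since $E$ is a union of leaves, $R\cap E=I\times J'$ for a Borel set $J'\subset J$. Each vertical segment $\{x\}\times J$ misses $K$ or misses $L$. So $Z$ contains $\{x\}\times J'$ or $\{x\}\times(J\setminus J')$. Integrating over $x\in I$ gives
$$\varepsilon>\mu(Z)\ge |I|\,\min\{|J'|,\,|J\setminus J'|\}=\min\{\mu(R\cap E),\ \mu(R\setminus E)\}.\qquad\square$$

**Step 1: the hypothesis.** As $C\to\infty$, the images of the sets $\{B:\|B\|,\|B^{-1}\|<C\}$ form an increasing open cover of $SL(2,\mathbb R)/\Gamma$. One of them therefore contains all the points $g_{t_n}\Gamma$. Thus there are area-preserving affine automorphisms $f_n$ with
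$$Df_n=g_{-t_n}B_n,\qquad \|B_n\|,\ \|B_n^{-1}\|<C. \tag{1}$$

**Step 2: small discs map into thin rectangles.** Call an open Euclidean disc $D\subset M$ of radius $r$ *small* if it is concentric with an embedded Euclidean disc $D^*$ of radius $2C^2r$. Small discs cover $M$.

Take coordinates on $D^*$ with the origin at its centre, and put $Q=(-Cr,Cr)^2$. By (1),
$$D\subset B_n^{-1}Q\subset D^*.$$
Hence $f_nD$ lies in $f_n(B_n^{-1}Q)$. This set is a copy of $g_{-t_n}Q$, so it is a rectangle of height $2Cre^{-t_n}\to0$. By the Lemma, every small disc satisfies
$$\min\{\mu(f_nD\cap E),\ \mu(f_nD\setminus E)\}\longrightarrow0. \tag{2}$$

**Step 3: connectedness.** Call a small disc $D$ *light* if $\mu(f_nD\cap E)\to0$. By (2), after passing to a subsequence and possibly replacing $E$ by its complement, we may assume that some small disc is light.

If $D$ is light and a small disc $D'$ meets it, then
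$$\mu(f_nD'\setminus E)\ \ge\ \mu(D\cap D')-\mu(f_nD\cap E)\ \longrightarrow\ \mu(D\cap D')>0 .$$
So (2) forces $D'$ to be light. Since $M$ is connected, all small discs are light.

A compact set $K\subset M$ is covered by finitely many small discs, so $\mu(f_nK\cap E)\to0$. Since $f_n$ preserves area,
$$\mu(E)\ \le\ \mu(f_nK\cap E)+\mu(M\setminus K)\ \longrightarrow\ \mu(M\setminus K).$$
The area is finite, so $\mu(M\setminus K)$ can be made arbitrarily small. Hence $\mu(E)=0$, which proves ergodicity.

**Step 4: the flow is defined almost everywhere.** Fix $s\in\mathbb Z$ and a compact set $K\subset M$. There is $\rho>0$ such that every point of $K$ is the centre of an embedded disc of radius $\rho$. By (1), the vector $(Df_n)^{-1}(s,0)$ has length at most $Ce^{-t_n}|s|$, which is less than $\rho$ for large $n$. For such $n$, the map $\varphi_s$ is defined on all of $f_nK$. The set where $\varphi_s$ is undefined therefore has area at most $\mu(M\setminus K)$ for every $K$, so it is null. Taking the union over $s\in\mathbb Z$ completes the proof. $\blacksquare$

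## 3. Proof of Theorem 2

We start from a baker's map on countably many rectangles and extend it to an affine automorphism of a surface. The extension is the standard enveloping construction for a partially defined map (see [A]), and we check the properties we need directly.

**The map.** For $k\ge0$ put $w_k=(2/3)^k$. Let $U$ be the disjoint union of the rectangles
$$R_k=(0,w_k)\times(0,1).$$
Its total area is $3$.

Cut $R_0$ into consecutive open vertical strips $V_0,V_1,\dots$, where $V_k$ has width $w_k/3$. These widths sum to $1$. The left and right halves of $R_{k+1}$ also have width $w_k/3$. Define $F$ by the following affine bijections of open rectangles, each with derivative $A=\operatorname{diag}(3,1/3)$:
$$
\begin{aligned}
\text{left half of }R_{k+1}&\ \longrightarrow\ \text{bottom third of }R_k,\\
V_k&\ \longrightarrow\ \text{middle third of }R_k,\\
\text{right half of }R_{k+1}&\ \longrightarrow\ \text{top third of }R_k .
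\end{aligned}
$$
Then $F$ is an area-preserving diffeomorphism between two open subsets of $U$ of full area. The same holds for each iterate $F^n$, $n\in\mathbb Z$.

We claim that the graph of $F^n$ is closed in $U\times U$. It suffices to treat $n\ge1$ and to work in one component $R_i\times R_j$. By induction on $n$, the map $F^n$ consists of affine branches, each taking an open strip of full height onto an open strip of full width and height $3^{-n}$. By injectivity, at most $3^n$ branches go from $R_i$ to $R_j$. Because the strips have full height and full width respectively, the graph of each branch is the intersection of $R_i\times R_j$ with the graph of an affine map of the whole plane. Each such graph is closed, which proves the claim.

**The surface.** Let $M$ be the quotient of $\mathbb Z\times U$ by
$$(m+n,p)\sim(m,F^np)\qquad\text{whenever $F^np$ is defined}.$$
This is an equivalence relation because $F$ is injective. It glues countably many copies of $U$ along open sets by diffeomorphisms with closed graphs. So $M$ is a Hausdorff, second countable surface in which each copy $\{m\}\times U$ embeds as an open set.

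Use $(m,p)\mapsto A^mp$ as a chart on each $\{m\}\times R_k$. The transition maps are locally translations, so they define a complex structure and a holomorphic form $\alpha=dz$. Identify $U$ with $\{0\}\times U$. Every other copy lies in $U$ up to a null set, so $M$ has area $3$.

The map $f(m,p)=(m+1,p)$ is an affine automorphism of $M$ that extends $F$. Its derivative is $A=g_{-\log3}$, so the Teichmüller orbit is periodic.

The rectangle $f(R_0)$ meets every $R_k$, so $N=U\cup f(R_0)$ is connected. The sets $f^m(N)$, $m\in\mathbb Z$, cover $M$, and consecutive ones overlap. Hence $M$ is connected.

**The measure.** Let $\kappa$ be the standard probability measure on the middle-thirds Cantor set. It has no atoms, and it is the average of its images under $y\mapsto y/3$ and $y\mapsto(y+2)/3$. Define probability measures
$$\nu_k=\frac{dx}{w_k}\times\kappa\quad\text{on }R_k .$$
The self-similarity of $\kappa$ and the definition of $F$ give $f_*\nu_{k+1}=\nu_k$. Hence $\nu_0=(f^k)_*\nu_k$ for every $k$.

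Thus $\nu_0$ is carried by the rectangle $f^k(R_k)$, which has width $3^kw_k=2^k$. In that rectangle, $\nu_0$ is the product of normalized horizontal length and a probability measure on the vertical side.

Fix $s\in\mathbb R$. The product description shows that $\varphi_s$ is defined outside a set of $\nu_0$-measure at most $|s|2^{-k}$. As $k$ is arbitrary, $\varphi_s$ is defined $\nu_0$-almost everywhere. The same description gives, for every Borel set $W\subset M$ and every $k$,
$$|\nu_0(\varphi_s^{-1}W)-\nu_0(W)|\le |s|\,2^{-k}.$$
Letting $k\to\infty$ shows that $\nu_0$ is invariant under the flow. It is singular to area because the Cantor set has length zero. $\blacksquare$
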